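\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\tr}{^{\mathsf T}}
\DeclareMathOperator{\diag}{diag}

\title{The I/O complexity of Strassen's algorithm with recomputation:\\
a proof by counting dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bilardi and De Stefani proved that Strassen's algorithm for $n\times n$
matrices needs $\frac17(n/\sqrt M)^{\log_2 7}M$ I/O operations with a fast
memory of $M$ words, even if values may be recomputed, and they gave a
corresponding parallel bound. A short, self-contained proof of both bounds is
presented. One dimension count replaces the analysis of Grigoriev's flow,
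dominator sets and vertex-disjoint paths. The only special property of
Strassen's formulas that the count needs is the linear independence of the
seven products. The same proof therefore applies to ``Strassen-like''
algorithms with a base case of any size and no redundant product.
\end{abstract}

\section{Introduction}

The cost of a large computation often depends more on the words it moves than
on the arithmetic it performs. One way to avoid moving a value is to discard it
and compute it again when it is needed. A lower bound on data movement is
therefore most informative when it allows for such \emph{recomputation}.

This paper concerns Strassen's algorithm~\cite{strassen}, which multiplies two
$n\times n$ matrices with $O(n^{\omega})$ operations, where $\omega=\log_2 7$
throughout. Recomputation is known not to change the order of its data
movement. Our aim is to give a simple reason for this fact.

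\paragraph*{Previous and related work}
Hong and Kung~\cite{hongkung} defined the I/O complexity of a computational
directed acyclic graph (CDAG) for a fast memory of $M$ words. They bounded it
by cutting a computation into segments, each of which has access to at most
$2M$ values. Savage's $S$-span~\cite{savage95} and the analysis of the standard
matrix product by Irony, Toledo and Tiskin~\cite{itt} develop this method. For
Strassen's algorithm, the bound $\Omega((n/\sqrt M)^{\omega}M)$ was obtained
through edge expansion by Ballard et al.~\cite{bdhs}, and through path routing
by Scott, Holtz and Schwartz~\cite{shs}. Both proofs exclude recomputation.

Bilardi and De Stefani~\cite{bd} removed this restriction. They measure the
progress of a computation by the outputs of the sub-problems of order
$2\sqrt M$, and show that at least $2M$ vertices are needed to separate any
$4M$ of these outputs from the inputs. Inside the sub-problems they use a bound
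on Grigoriev's flow of matrix multiplication, taken from~\cite{savage98}.
Outside, they build vertex-disjoint paths by induction on the recursion, using
a matching property of the encoder graph that is checked on all $128$ subsets
of its outputs. Their technique was extended to other algorithms with a
$2\times2$ base case by Nissim and Schwartz~\cite{ns}, and to hybrid algorithms
by De Stefani~\cite{ds}.

A separate line of work, due to Solomonik, Demmel and Hoefler~\cite{sdh},
measures the data needed for a set of scalar products by the ranks of the
associated linear forms. Ju, Zhang and Solomonik~\cite{jzs} apply it to
recursive algorithms, described by Kronecker products. For Strassen's algorithm
they obtain the weaker bound $\Omega(n^{\omega}/M^{\log_2 3-1})$, without
recomputation.

\paragraph*{Our results}
We give a new proof of the main theorem of~\cite{bd}, in both the sequential
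and the parallel model. It rests on one inequality (Lemma~\ref{lem:count}):
\begin{quote}
From $a$ linear forms in the entries of $A$, $b$ linear forms in the entries of
$B$, and $c$ bilinear forms, at most $c+ab/m^2$ outputs of sub-problems of
order $m$ can be computed.
\end{quote}
The products of the linear forms span a space of dimension at most $ab$. An
output of a sub-problem is an inner product of length $m$, so it repeats one
pattern of coefficients on $m$ disjoint groups of variables. This repetition
divides both $a$ and $b$ by $m$. Recomputation needs no separate treatment,
since it never leads outside a linear span.

We keep the segments of~\cite{hongkung,itt}, and we take from~\cite{bd} the
idea of counting outputs of sub-problems. The use of dimension to measure data
appears in~\cite{sdh,jzs}, and the block-diagonal shape of the bilinear forms
of a matrix product is standard in algebraic complexity (see,
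e.g.,~\cite{landsberg}). Our contribution is the inequality above, which
replaces all the graph-theoretic and information-flow arguments. The proof of
the theorem invokes nothing beyond elementary linear algebra.

As by-products, the sequential constant improves from $1/7$ to $2/7$, $\sqrt M$
need not be a power of two, and the base case may have any size. To our
knowledge, the last extension was previously available only for schedules
without recomputation.

Section~\ref{sec:preliminaries} fixes the model and describes the values
computed by the algorithm. Section~\ref{sec:bounds} proves the inequality and
deduces the lower bounds.

\section{Preliminaries}\label{sec:preliminaries}

Let $n$ be a power of two, and let $A$ and $B$ be $n\times n$ matrices over a
ring. For $n=1$, Strassen's algorithm computes $C=AB$ by one multiplication.
Otherwise it splits the matrices into quadrants, recursively computes
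\begin{align*}
T_1&=(A_{11}+A_{22})(B_{11}+B_{22}), & T_5&=(A_{11}+A_{12})B_{22},\\
T_2&=(A_{21}+A_{22})B_{11},          & T_6&=(A_{21}-A_{11})(B_{11}+B_{12}),\\
T_3&=A_{11}(B_{12}-B_{22}),          & T_7&=(A_{12}-A_{22})(B_{21}+B_{22}),\\
T_4&=A_{22}(B_{21}-B_{11}),
\end{align*}
and returns
\begin{align*}
C_{11}&=T_1+T_4-T_5+T_7, & C_{12}&=T_3+T_5,\\
C_{21}&=T_2+T_4,         & C_{22}&=T_1-T_2+T_3+T_6.
\end{align*}
Its CDAG $H^{n\times n}$ has a vertex for each input and each scalar operation,
and an edge from each operand to the operation that uses it. It will not matter
whether a sum of several terms is one vertex or a tree of additions.

\paragraph*{Model}
We use the two models of~\cite{bd}. The sequential machine has a \emph{cache}
of $M$ words, initially empty, and an unbounded slow memory, which initially
holds the input. A word holds the value of one vertex. A \emph{schedule} is a
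sequence of steps that evaluates all the outputs. Each step reads a word into
the cache, writes one to slow memory, discards one, or evaluates in the cache a
vertex whose operands are there. A vertex may be evaluated any number of times.
The least number of reads and writes in a schedule for a CDAG $G$ is denoted by
$IO_G(M)$.

The parallel machine has $P$ processors, which exchange messages and have $M$
words of local memory each. The $2n^2$ inputs are initially divided among them
in an arbitrary way, and the work need not be balanced. We write $IO_G(P,M)$
for the minimum, over all schedules, of the largest number of words sent or
received by one processor. In this model we take $M\le n^2$.\footnote{Some
upper limit on $M$ is necessary, since one processor with enough memory need
not communicate. The limit is implicit in the main theorem of~\cite{bd}, whose
parallel argument uses sub-problems of order $2\sqrt M\le n$. The condition
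$M\le n^2$ is written out there for the bounds without recomputation,
and~\cite{ds} makes $M<n^2$ part of the model.}

A \emph{load} is a read in the first model, and the receipt of a word in the
second. Our bounds count only loads.

\paragraph*{Preliminary definitions}
Neither $H^{n\times n}$ nor its schedules depend on the ring. We may therefore
take the entries of $A$ and $B$ to be indeterminates over $\Q$. The value of
each vertex is then of one of three types: a linear form in the entries of $A$
(an \emph{$A$-form}), a linear form in the entries of $B$ (a \emph{$B$-form}),
or a \emph{bilinear form} in the two sets of entries. Each operation either
takes a linear combination of forms of one type, or multiplies an $A$-form by a
$B$-form.

\begin{definition}[Derivable form]
A form is \emph{derivable} from a set $\Gamma$ of forms if it can be obtained
from members of $\Gamma$ by finitely many operations of these two kinds.
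\end{definition}

We identify a linear form with its vector of coefficients. We identify a
bilinear form with its $n^2\times n^2$ matrix of coefficients, whose rows are
indexed by the entries of $A$ and whose columns by the entries of $B$. The
product of an $A$-form $u$ and a $B$-form $v$ is thus $uv\tr$. For spaces of
vectors $U$ and $V$, let $UV\tr$ be the span of all $uv\tr$ with $u\in U$ and
$v\in V$. This space consists of exactly the matrices with all columns in $U$
and all rows in $V$, and its dimension is $\dim U\cdot\dim V$.

The symbol $\otimes$ denotes the Kronecker product. Recall that if $(X_i)$ and
$(Y_j)$ are linearly independent families of matrices, then so is
$(X_i\otimes Y_j)$.

\begin{definition}[Target]
Let $m=n/2^k$ with $0\le k\le\log_2 n$. At depth $k$ of the recursion there are
$7^k$ sub-problems of order $m$. Their $7^km^2=(n/m)^{\omega}m^2$ outputs are
the \emph{$m$-targets}.
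\end{definition}

Each of $T_1,\dots,T_7$ is used in some quadrant of $C$, so each target has a
path to an output. Hence every schedule evaluates every target at least once.

\paragraph*{Properties of Strassen's algorithm}
The next lemma is all that we need to know about the targets.

\begin{lemma}\label{lem:targets}
The $m$-targets are linearly independent. Moreover, the variables can be
ordered so that the matrix of every $m$-target has the shape
$\diag(L,\dots,L)$, with $m$ equal blocks.
\end{lemma}

\begin{proof}
First regard $T_1,\dots,T_7$ as bilinear forms in the entries of two $2\times2$
matrices, that is, as $4\times4$ matrices $T_h=u_hv_h\tr$. They are linearly
independent. Indeed, the monomial $A_{21}B_{12}$ occurs only in $T_6$, and
$A_{12}B_{21}$ only in $T_7$. Among the remaining five, the monomials
\[
A_{11}B_{11},\quad A_{21}B_{11},\quad A_{11}B_{12},\quad
A_{22}B_{21},\quad A_{12}B_{22}
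\]
occur only in $T_1$, $T_2$, $T_3$, $T_4$, $T_5$, respectively.

Now cut $A$ and $B$ into $m\times m$ blocks $A_p$ and $B_q$, where
$p,q\in\{11,12,21,22\}^k$ list the nested quadrants that contain the block. By
induction on $k$, the sub-problem reached by the sequence of calls
$s\in\{1,\dots,7\}^k$ multiplies $\sum_p u_s(p)A_p$ by $\sum_q v_s(q)B_q$,
where $u_s=u_{s_1}\otimes\dots\otimes u_{s_k}$ and
$v_s=v_{s_1}\otimes\dots\otimes v_{s_k}$. Its output in position $(i,j)$ is
\[
\sum_{t=1}^{m}\ \sum_{p,q}u_s(p)\,v_s(q)\;A_p[i,t]\,B_q[t,j].
\]
Only variables with the same $t$ are multiplied together, and the coefficients
do not depend on $t$. Order the variables $A_p[i,t]$ lexicographically by
$(t,p,i)$, and the variables $B_q[t,j]$ by $(t,q,j)$. The matrix of this target
is then $\diag(L,\dots,L)$, with one block for each $t$ and
\[
L=(u_sv_s\tr)\otimes E_{ij}=T_{s_1}\otimes\dots\otimes T_{s_k}\otimes E_{ij}.
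\]
Here $E_{ij}$ is the $m\times m$ matrix whose only nonzero entry is a $1$ in
position $(i,j)$. Each factor ranges over a linearly independent family, so the
matrices $L$, and hence the targets, are linearly independent.
\end{proof}

\paragraph*{Strassen-like algorithms}
An \emph{$(n_0,m_0)$-Strassen-like algorithm} over a field recursively applies
a scheme for multiplying $n_0\times n_0$ matrices, where $n_0\ge2$. The scheme
computes $m_0$ products, each of an $A$-form by a $B$-form, and obtains the
outputs as linear combinations of them. We call the algorithm
\emph{irredundant} if these products are linearly independent and each is used
in some output. If either condition fails, a product can be removed from the
scheme. In particular, every scheme with the least possible number of products
is irredundant.

\section{Lower bounds for schedules with recomputation}\label{sec:bounds}

We first bound the number of targets that can be computed from given values,
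with no limit on time or working space.

\begin{lemma}\label{lem:count}
Let $\Gamma$ consist of $a$ $A$-forms, $b$ $B$-forms and $c$ bilinear forms.
At most $c+ab/m^2$ of the $m$-targets are derivable from $\Gamma$.
\end{lemma}

\begin{proof}
Let $U$, $V$ and $W$ be the spans of the three parts of $\Gamma$. By induction
on the number of operations, every derivable $A$-form lies in $U$, every
derivable $B$-form in $V$, and every derivable bilinear form in $UV\tr+W$.

Let $S$ be the span of the derivable targets. By Lemma~\ref{lem:targets}, their
number is $\dim S$. Put $S_0=S\cap UV\tr$. Since $UV\tr$ has codimension at
most $c$ in the space $UV\tr+W$, which contains $S$,
\[
\dim S\le c+\dim S_0 .
\]

By Lemma~\ref{lem:targets}, every member of $S_0$ has the shape
$\diag(L,\dots,L)$. Let $U_0$ be the span of the columns of all the blocks $L$
that occur in this way, and $V_0$ the span of their rows. A column of $L$,
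placed in any one of the $m$ block positions and padded with zeros, is a column
of $\diag(L,\dots,L)\in UV\tr$, and so it lies in $U$. Hence $U$ contains the
direct sum of $m$ copies of $U_0$, and $\dim U_0\le a/m$. The same argument for
rows gives $\dim V_0\le b/m$. Finally, a member of $S_0$ is determined by its
block $L$, which lies in $U_0V_0\tr$. Therefore
$\dim S_0\le\dim U_0\cdot\dim V_0\le ab/m^2$.
\end{proof}

The theorem now follows by cutting a schedule into segments.

\begin{theorem}[I/O complexity of Strassen's algorithm]\label{thm:main}
Let $n$ be a power of two. With recomputation allowed, on a sequential machine
with a cache of size $M$,
\begin{equation}\label{eq:seq}
IO_{H^{n\times n}}(M)\ \ge\ \frac27\left(\frac{n}{\sqrt M}\right)^{\log_2 7}M .
\end{equation}
On $P$ processors with local memories of size $M\le n^2$,
\begin{equation}\label{eq:par}
IO_{H^{n\times n}}(P,M)\ \ge\ \frac17\left(\frac{n}{\sqrt M}\right)^{\log_2 7}
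\frac MP .
\end{equation}
\end{theorem}

\begin{proof}
Put $F=(n/\sqrt M)^{\omega}M$. If $M>n^2$, then $F<n^2$, and \eqref{eq:seq}
holds because all $2n^2$ inputs must be read. So let $M\le n^2$, and let $m$ be
the least power of two with $m^2\ge M$. Then $m\le n$ and $m\le2\sqrt M$. The
number of $m$-targets is $N=n^{\omega}m^{2-\omega}$, and since $\omega\ge2$,
\begin{equation}\label{eq:N}
N\ge n^2
\qquad\text{and}\qquad
N\ge n^{\omega}\bigl(2\sqrt M\bigr)^{2-\omega}=\tfrac47F .
\end{equation}

We claim that, in either model, \emph{a processor that starts with $x$ inputs
in its $M$ words of memory and performs $r$ loads evaluates at most $x/4+2r$
distinct targets.}

Cut its computation after every $M$-th load, and let $r_i\le M$ be the number
of loads in segment $i$. Thus $r_i=M$ for every segment but the last. Every
value evaluated in a segment is derivable from those that are in memory at its
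start or are loaded during it. Let $a$, $b$ and $c$ count the latter values by
type, so that $a+b+c\le M+r_i\le2M$. By Lemma~\ref{lem:count}, the number of
distinct targets evaluated in the segment is at most
\begin{equation}\label{eq:segment}
c+\frac{ab}{m^2}\ \le\ c+\frac{(a+b)^2}{4M}.
\end{equation}
For $i\ge2$, this is at most $a+b+c\le M+r_i=r_{i-1}+r_i$. For $i=1$, all $c$
bilinear forms were loaded, so $a+b\le x+y$ with $y=r_1-c\ge0$. Since
$x,y\le M$, we have $(x+y)^2\le Mx+3My$, and \eqref{eq:segment} is at most
$c+x/4+y=x/4+r_1$. Summing over the segments proves the claim.

On the sequential machine, $x=0$ and all $N$ targets are evaluated. Hence
$r\ge N/2\ge\frac27F$, which is~\eqref{eq:seq}.

On the parallel machine, every target is evaluated by some processor, and the
numbers $x$ add up to $2n^2$. Let $R$ be the total number of loads. Summing the
claim over the processors and using~\eqref{eq:N},
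\[
N\ \le\ \frac{2n^2}{4}+2R\ \le\ \frac N2+2R .
\]
Hence $R\ge N/4\ge F/7$, and some processor receives at least $F/(7P)$ words.
This is~\eqref{eq:par}.
\end{proof}

For $M\le n^2$, the usual depth-first schedule attains \eqref{eq:seq} up to a
constant factor, without recomputation~\cite{bdhs}. Parallel upper bounds are
given in~\cite{caps}. The last step of the proof needs only that the numbers
$x$ add up to at most $2N$. Thus, when $P\le(n/\sqrt M)^{\omega}$,
bound~\eqref{eq:par} holds even if the inputs are initially replicated at no
cost, because then $PM\le F\le2N$.

\begin{corollary}\label{cor:like}
Let $G$ be the CDAG of an irredundant $(n_0,m_0)$-Strassen-like algorithm for
$n\times n$ matrices, where $n$ is a power of $n_0$, and let
$F=(n/\sqrt M)^{\log_{n_0}m_0}M$. With recomputation allowed,
\[
IO_G(M)\ge\frac{n_0^2}{2m_0}\,F,
\qquad\text{and, for $M\le n^2$,}\qquad
IO_G(P,M)\ge\frac{n_0^2}{4m_0}\,\frac FP .
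\]
\end{corollary}

\begin{proof}
Work over the given field in place of $\Q$. The $n_0^2$ outputs of the scheme
are linearly independent and lie in the span of its products. So
$m_0\ge n_0^2$, and the exponent $\log_{n_0}m_0$ is at least $2$. Every target
must be evaluated, since every product is used. The first paragraph of the
proof of Lemma~\ref{lem:targets} is now a hypothesis, and the rest holds with
$m=n/n_0^k$, with $n_0^2$ blocks in place of four and $m_0$ products in place
of seven. Lemma~\ref{lem:count} is unchanged.

In the proof of Theorem~\ref{thm:main}, the case $M>n^2$ again follows from
$F\le n^2$. Otherwise, take for $m$ the least power of $n_0$ with $m^2\ge M$.
Then $m\le n$ and $m\le n_0\sqrt M$, so \eqref{eq:N} becomes $N\ge n^2$ and
$N\ge(n_0^2/m_0)F$. The inequalities $r\ge N/2$ and $R\ge N/4$ follow as
before.
\end{proof}

\section{Conclusions}

The I/O lower bound for Strassen's algorithm with recomputation follows from
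two facts about the outputs of its sub-problems: they are linearly independent,
and their coefficient matrices repeat one block $m$ times. The proof uses the
values of the vertices and the two kinds of operation, and not the way in which
the operations are wired. The bounds therefore hold for every program built
from such operations that evaluates the targets, however it arranges its sums.

The argument does require the targets to be evaluated. It does not cover a
program that computes Strassen's $n^{\omega}$ scalar products and assembles $C$
from them without forming the results of the sub-problems, as is allowed
in~\cite{sdh,jzs}. We leave open whether the same bound holds for all such
programs.

\end{document}
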